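\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}_{\mathrm{fin}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\leb}{\leq_{BSS}}
\newcommand{\nleb}{\not\leq_{BSS}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\set}[2]{\{#1:#2\}}
\def\phi{\varphi}

\begin{document}

\title[Semidecidable Degrees in the Blum-Shub-Smale Model]{The Theory of the Semidecidable Degrees\\ in the Blum-Shub-Smale Model}
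\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the degree structure of semidecidable sets in the Blum-Shub-Smale model of real computation. Its first-order theory, in the language of partial orders, is computably isomorphic to true second-order arithmetic. In particular the theory is undecidable, is more complicated than that of the computably enumerable Turing degrees, and depends on the ambient set theory. We then show that the degrees of arbitrary subsets of the spaces $\R^n$ have a theory computably isomorphic to true third-order arithmetic. The proofs code graphs by sets of rational points, and code sets of vertices by oracles which answer only when shown a transcendental password.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The machines of Blum, Shub, and Smale \cite{BSS,BCSS} compute with exact real numbers. A program may contain finitely many real parameters, performs field operations, and branches on signs. Its inputs come from the set $\R^\infty$ of finite tuples of reals, and a subset of $\R^\infty$ is \emph{semidecidable} if it is the halting set of some program. An oracle machine may also ask whether a tuple it has computed belongs to a given set $A$. We write $B\leb A$ if some such machine decides $B$. The equivalence classes of this preorder are the \emph{BSS degrees}. They form an upper semilattice under the tagged union $\oplus$, whose least element $\dg0$ consists of the decidable sets. We write $\cR$ for the partial order of the degrees which contain a semidecidable set. It is the counterpart over the reals of the computably enumerable (c.e.) Turing degrees.

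The study of $\cR$ began with Post's problem. Meer and Ziegler \cite{MZ08} proved that $\Q$ lies strictly between the decidable sets and the halting problem, and they found uncountably many incomparable degrees in $\cR$. Yonezawa \cite{Y08} showed that $\Q$ is incomparable with the Cantor set. Calvert, Kramer, and Miller \cite{CKM11} compared sets of algebraic numbers of prescribed degrees. They obtained an embedding of $(\mathcal P(\omega),\subseteq)$ into $\cR$, which they offered as evidence that $\cR$ is a complicated structure. Ga{\ss}ner \cite{G13} has related results for additive machines.

An embedding theorem settles only existential sentences, and so cannot say how complicated a structure is. The usual measure is the complexity of the full first-order theory. For the c.e.\ Turing degrees the theory is undecidable, by Harrington and Shelah \cite{HS82}, and is equivalent to true first-order arithmetic, by Harrington and Slaman (see \cite{NSS98}). For all Turing degrees it is equivalent to true second-order arithmetic, by Simpson \cite{S77}. For the Medvedev and Weihrauch degrees it is equivalent to true third-order arithmetic \cite{Sh11,LMPSV}. The corresponding question over the reals is the subject of this paper.

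\begin{Question}
\label{q:theory}
Is the first-order theory of $\cR$ decidable? If not, how complicated is it?
\end{Question}

As far as we know, even the first part has remained unanswered. A semidecidable set is specified by finitely many reals, so the theory can be no harder than second-order arithmetic. We show that it attains this bound.

\begin{thm}
\label{thm:main}
The first-order theory of $(\cR,\leb)$ is computably isomorphic to true second-order arithmetic.
\end{thm}

Our method also applies to sets which need not be semidecidable. Let $\cD$ be the partial order of those degrees which contain a subset of $\R^n$ for some $n$.

\begin{thm}
\label{thm:third}
The first-order theory of $(\cD,\leb)$ is computably isomorphic to true third-order arithmetic.
\end{thm}

Some of our tools are borrowed. Running a machine on an input algebraically independent over its parameters is the main technique of \cite{CKM11}. Defining an antichain as the set of minimal solutions of an inequality is an idea of Slaman and Woodin \cite{SW86}, and recognizing standard models of arithmetic by quantifying over countable sets goes back to \cite{S77}. Our sets with long gaps resemble those of Ladner \cite{L75}. The classical constructions which make such codings work are not available, however, since they diagonalize against countably many programs and there are continuum many BSS programs. We replace them with algebraic arguments which handle all choices of parameters at once.

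Section \ref{sec:cells} restates reducibility as a local condition. Section \ref{sec:witness} shows that undecidability is always witnessed at countably many points, and draws the consequences we need. Section \ref{sec:rationals} builds an independent family of sets of rationals, which Section \ref{sec:graphs} uses to code arbitrary countable graphs. Section \ref{sec:second} proves Theorem \ref{thm:main}, and Section \ref{sec:third} proves Theorem \ref{thm:third}.

We identify a set with its characteristic function. For $y\in\Q$, $\den y$ is the positive denominator of $y$ in lowest terms. A \emph{rational box} is a product of bounded open intervals with rational end points. The letters $K$ and $L$ denote finitely generated subfields of $\R$, and ``almost all'' means all but finitely many.

\section{Reductions As Local Conditions}
\label{sec:cells}

A \emph{query over $K$} is a finite tuple $\phi$ of quotients of polynomials with coefficients in $K$. It is \emph{defined} at $x$ if none of its denominators vanishes there.

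\begin{defn}
Let $A_1,\ldots,A_m\subseteq\R^\infty$. A \emph{$(K;A_1,\ldots,A_m)$-cell} is a subset of some $\R^n$ given by finitely many conditions of the forms
\[
h(x)=0,\qquad h(x)>0,\qquad \phi(x)\in A_j,\qquad \phi(x)\notin A_j,
\]
where $h$ is a polynomial over $K$ and $\phi$ is a query over $K$, required to be defined at $x$. When $m=0$ we speak of a \emph{$K$-cell}.
\end{defn}

The next lemma is a form of the path decomposition of \cite{BCSS}. Its second part is well known; see \cite{M91}.

\begin{lemma}
\label{lemma:cells}
$B\leb A_1\oplus\cdots\oplus A_m$ if and only if there is a $K$ such that every point of $\R^\infty$ lies in a $(K;A_1,\ldots,A_m)$-cell on which $B$ is constant. A set is semidecidable if and only if it is a union of $K$-cells for some $K$.
\end{lemma}
\begin{proof}
Given a machine, let $K$ be generated by its parameters. The inputs of a given length which follow a given halting path and produce a given output, $0$ or $1$, form a cell. This gives the forward implications.

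Conversely, fix generators of $K$. Each cell then has a finite name, and a machine holding the generators and the oracles can test membership in a named cell. The digits of one more real parameter can list the names of the cells contained in $B$, and of those disjoint from $B$. The machine searches for a listed cell containing its input. For semidecidability it uses only the first list.
\end{proof}

We say that a field $K$ as in the lemma \emph{witnesses} the reduction. Any larger field does so too. We will use without comment the fact that every subset of $\Q^n$ is semidecidable. Likewise, a machine which knows that a tuple is rational can identify it by a search, and then look it up in any fixed table.

\section{Countable Witnesses to Undecidability}
\label{sec:witness}

If $W$ is undecidable, then for each $K$ there is a point at which the condition of Lemma \ref{lemma:cells} fails. Although there are continuum many fields $K$, countably many points suffice for all of them.

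\begin{lemma}
\label{lemma:witness}
Let $W\subseteq\R^\infty$ be undecidable, and fix $K_0$. There are points $x_i$ and $y_{i,k}$, for $i,k\in\omega$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\lim_k y_{i,k}=x_i$, and $W(y_{i,k})\neq W(x_i)$ for all $k$.
\item $W$ is not constant on any $K_0$-cell containing $x_i$.
\item For every $K$ and all sufficiently large $i$, each $K$-cell containing $x_i$ contains $y_{i,k}$ for almost all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $K_i$, use Lemma \ref{lemma:cells} to choose $x_i$ such that $W$ is not constant on any $K_i$-cell containing $x_i$. Put $K_{i+1}=K_i(x_i)$. Let $V_i$ be the set of real common zeros of all polynomials over $K_i$ which vanish at $x_i$. The intersection of $V_i$ with a rational box is a $K_i$-cell, so we can choose $y_{i,k}\in V_i$ satisfying (a). Property (b) is clear.

For (c), let $c$ be a finite tuple generating $K$. The transcendence degree of $K_i(c)$ over $K_i$ is non-increasing in $i$, hence eventually constant. Fix an $i$ beyond that point, and write $x=x_i$ and $L=K_i(c)$. By additivity of transcendence degree, $x$ has the same transcendence degree over $L$ as over $K_i$. Choose a subtuple $x'$ of $x$ which is a transcendence basis of $K_i(x)$ over $K_i$. It is then algebraically independent over $L$.

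Every other coordinate of $x$ is a simple root of some $m_j(x',Y)$, where $m_j$ is a polynomial over $K_i$. By the implicit function theorem, within a suitable rational box $O'\times O''$ around $x$ these equations define the graph of a function on $O'$. Almost all $y_{i,k}$ lie on this graph, since they lie in $V_i$.

Now let $h$ be a polynomial over $L$ with $h(x)=0$. By Tarski's elimination of quantifiers, the set of points of $O'$ above which $h$ vanishes on the graph is defined by sign conditions on polynomials over $L$. This set contains $x'$. No nonzero polynomial over $L$ vanishes at $x'$, so the set contains a neighborhood of $x'$. Hence $h(y_{i,k})=0$ for almost all $k$. Strict inequalities which hold at $x$ hold at almost all $y_{i,k}$ by continuity, and (c) follows.
\end{proof}

Our first application says that a set of rationals with long enough gaps cannot decide $W$.

\begin{prop}
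\label{prop:gaps}
For every undecidable $W$ there is a function $H:\omega\to\omega$ with the following property. Suppose that $Y\subseteq\Q$, and that for infinitely many $n$ no element of $Y$ has its denominator in the interval $(n,H(n)]$. Then $W\nleb Y$.
\end{prop}
\begin{proof}
Take $x_i$ and $y_{i,k}$ from Lemma \ref{lemma:witness}, and let $F$ be the countable field generated by the coordinates of all the $y_{i,k}$. List all quotients of polynomials over $F$ as $\theta_0,\theta_1,\ldots$. After passing to a subsequence in $k$ for each $i$, we may assume that for all $i$, $j$, and $\rho\in\Q$, the equation $\theta_j(y_{i,k})=\rho$ holds either for almost all $k$ or for only finitely many $k$. (It fails when the left side is undefined.) In the first case, call $\rho$ the \emph{stable value} of $\theta_j$ at $i$. There is at most one such value.

For $i\leq n$, choose $k(i,n)\geq n$ so large that the following holds for all $j\leq n$. If $\theta_j(y_{i,k(i,n)})$ is a rational number whose absolute value and denominator are both at most $n$, then it is the stable value of $\theta_j$ at $i$. Let $H(n)$ bound the denominators of all the rational numbers among the values $\theta_j(y_{i,k(i,n)})$ with $i,j\leq n$.

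Suppose that $K$ witnesses $W\leb Y$, with $Y$ as in the statement. Fix an $i$ as in Lemma \ref{lemma:witness}(c), and a $(K;Y)$-cell containing $x_i$ on which $W$ is constant. Let $n$ be large, with no element of $Y$ having its denominator in $(n,H(n)]$, and put $y=y_{i,k(i,n)}$. We will show that $y$ lies in the cell, contradicting Lemma \ref{lemma:witness}(a).

The polynomial conditions hold at $y$ by (c), and all the queries are defined at $y$. Only queries of length one can be answered positively, so consider one of these, $\psi=a/b$. If $\psi(x_i)=\rho\in\Q$, then $a-\rho b$ vanishes at $x_i$, and $\psi(y)=\rho$ by (c). Otherwise $\psi(x_i)\notin Y$, and we must show that $\psi(y)\notin Y$. Write
\[
a=\sum_l e_la_l,\qquad b=\sum_l e_lb_l,
\]
where $a_l,b_l$ are polynomials over $F$, and the finitely many reals $e_l$ are linearly independent over $F$. Suppose that $\psi(y)=\rho\in\Q$. Then $a_l(y)=\rho b_l(y)$ for every $l$, so $\rho=a_l(y)/b_l(y)$ for some $l$. Since $n$ is large, the quotients $a_l/b_l$ are among $\theta_0,\ldots,\theta_n$. Moreover $\rho$ is close to the irrational number $\psi(x_i)$, so $|\rho|\leq n$ and $\rho$ differs from the finitely many stable values of these quotients. Therefore $n<\den\rho\leq H(n)$, and $\rho\notin Y$.
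\end{proof}

The second application produces sets which are hard to decide at only countably many inputs.

\begin{defn}
A set $W$ is \emph{thin} if there are a field $K_0$ and a countable set $Z\subseteq\R^\infty$ such that every point outside $Z$ lies in a $K_0$-cell on which $W$ is constant.
\end{defn}

\begin{prop}
\label{prop:thin}
For every undecidable semidecidable set $W$, there is a thin, undecidable, semidecidable set $W'\leb W$.
\end{prop}
\begin{proof}
Write $W$ as a union of $K_0$-cells and apply Lemma \ref{lemma:witness}. By (b) we have $x_i\notin W$, so $y_{i,k}\in W$. Choose a $K_0$-cell $C_{i,k}\subseteq W$ of diameter at most $2^{-k}$ which contains $y_{i,k}$, and put
\[
W'=\set{(i,y)}{i\in\N\text{ and }y\in C_{i,k}\text{ for some }k}.
\]
This is a union of $K_0$-cells, hence semidecidable.

If $y\neq x_i$, then some rational box around $y$ meets only finitely many of the $C_{i,k}$, so $W'$ is constant on a $K_0$-cell containing $(i,y)$. The same is obvious at points whose first coordinate is not in $\N$. So $W'$ is thin, with $Z=\set{(i,x_i)}{i\in\N}$. The point $(i,x_i)$ lies in the $(K_0;W)$-cell $\set{(i,y)}{y\notin W}$, which misses $W'$. Thus $W'\leb W$. Finally, for every $K$ and all large $i$, each $K$-cell containing $(i,x_i)\notin W'$ contains some $(i,y_{i,k})\in W'$. So $W'$ is undecidable.
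\end{proof}

The point of thinness is that a reduction of a thin set can make use of only finitely many generic passwords.

\begin{prop}
\label{prop:lock}
Let $W$ be thin, and let $U_0,U_1,\ldots$ be semidecidable. There is a semidecidable set $U$ such that $U_i\leb U$ for all $i$, and such that for every set $V$,
\[
W\leb U\oplus V\quad\Longrightarrow\quad W\leb U_0\oplus\cdots\oplus U_n\oplus V\ \text{ for some }n.
\]
\end{prop}
\begin{proof}
Let $K_0$ and $Z$ show that $W$ is thin, and let $F$ be the countable field generated by the coordinates of the points of $Z$. Choose reals $\tau_0,\tau_1,\ldots$ algebraically independent over $F$. Let $c_i$ be the tuple of parameters of a program with halting set $U_i$. The $i$-th \emph{password} is $\pi_i=(\tau_i,c_i)$. Define
\[
M=\set{(i,\pi_i,x)}{i\in\N,\ x\notin U_i},\qquad U=\R^\infty-M.
\]
Clearly $U_i\leb U$, using $\pi_i$ as parameters.

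To semidecide $U$, we use one real parameter coding all the programs (without their parameters), the lengths of the $\pi_i$, and the Dedekind cuts of their coordinates. Halt at once unless the input has the form $(i,b,x)$, with $i\in\N$ and $b$ of the same length as $\pi_i$. In that case run two processes in parallel. The first searches for a rational lying strictly between a coordinate of $b$ and the corresponding coordinate of $\pi_i$. The second runs the $i$-th program on $x$, reading its parameters from $b$; a division by zero counts as divergence. One of the two halts exactly when $b\neq\pi_i$ or $x\in U_i$.

Now let $K\supseteq K_0$ witness $W\leb M\oplus V$. The compositum $KF$ has finite transcendence degree over $F$, so there is an $n$ with $\tau_i\notin KF$ for all $i>n$. Let $\Lambda$ be the set of tuples which begin with $(i,\tau_i)$ for some $i>n$. It is closed in each $\R^d$. Outside $\Lambda$, the set $M$ agrees with its part $M_n$ having first coordinate at most $n$.

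Let $x\in Z$, and take a $(K;M,V)$-cell containing $x$ on which $W$ is constant. For each query $\phi$ to $M$, the coordinates of $\phi(x)$ lie in $KF$, so $\phi(x)\notin\Lambda$. Add to the cell the condition that the value of $\phi$ lie in a rational box around $\phi(x)$ which misses $\Lambda$. The result is a $(K;M_n,V)$-cell containing $x$ on which $W$ is constant. Points outside $Z$ lie in suitable $K_0$-cells already. Hence $W\leb M_n\oplus V$. Finally, $M_n\leb U_0\oplus\cdots\oplus U_n$, using the parameters $\pi_0,\ldots,\pi_n$.
\end{proof}

\section{Independent Sets of Rationals}
\label{sec:rationals}

Throughout this section and the next, fix integers $2\leq n_0<n_1<\cdots$ with
\begin{equation}
\label{eq:growth}
n_{j+1}\geq (n_j!)^{j+2}.
\end{equation}
Later we will ask that the sequence grow still faster. The $k$-th \emph{block} is
\[
B_k=\set{y\in\Q}{\den y\text{ divides }n_{2k+1}!\text{ but does not divide }n_{2k}!}.
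\]
Every $y\in B_k$ satisfies $n_{2k}<\den y\leq n_{2k+1}!$, so the blocks are pairwise disjoint, and each has only finitely many points in any bounded interval. In the other direction,
\begin{equation}
\label{eq:thick}
B_k\supseteq\set{y\in\Q}{n_{2k}!<\den y\leq n_{2k+1}}.
\end{equation}
Each open interval meets $B_k$ for all large $k$. For each $\gamma\in\Q$, we have $B_k+\gamma=B_k$ for all large $k$.

Distribute the blocks among countably many \emph{classes}, each of which is the union of infinitely many blocks. There is one class $E_m$ for each $m\in\omega$, and one class $G_{m,m',e,f}$ for each $m<m'$ in $\omega$ and $e,f\in\Q$. The classes are pairwise disjoint, and each is dense in $\R$.

\begin{lemma}
\label{lemma:blocks}
Let $C$ be a class, and let $\psi\in\R(X)$ be nonconstant and defined on a compact interval $I$. For almost all $y\in C\cap I$, the value $\psi(y)$ lies in no class other than $C$.
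\end{lemma}
\begin{proof}
We may assume that $\psi=a/b$ takes rational values at infinitely many rationals. Then $\psi\in\Q(X)$, as is well known (compare \cite{MZ08}). Indeed, write $a=\sum e_la_l$ and $b=\sum e_lb_l$, with $a_l,b_l\in\Q[X]$ and the $e_l$ linearly independent over $\Q$. Each $ab_l-ba_l$ vanishes at all those rationals, so $\psi=a_l/b_l$ for any $l$ with $b_l\neq0$.

So take $a,b\in\Z[X]$ coprime, of degree at most $d$. There is a constant $\kappa$ such that all $y\in I\cap\Q$ satisfy
\[
\kappa^{-1}\den y\ \leq\ \den\psi(y)\ \leq\ \kappa(\den y)^d.
\]
The upper bound comes from clearing denominators. For the lower bound, let $\psi(y)=u/v$ in lowest terms. Then $y$ is a root of the nonzero integer polynomial $va-ub$, so $\den y$ divides its leading coefficient. The coefficients are at most a constant times $v$ in absolute value, because $\psi$ is bounded on $I$.

If $y\in B_k\cap I$ and $k$ is large, then \eqref{eq:growth} gives $n_{2k-1}!<\den\psi(y)\leq n_{2k+2}$. Hence $\psi(y)$ lies in no block other than $B_k$. Only finitely many $y\in C\cap I$ belong to blocks of small index.
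\end{proof}

For $T\subseteq\omega$ we define the semidecidable set
\[
D_T=\set{(m,y)}{m\in T,\ y\in E_m}\subseteq\R^2.
\]
Clearly $D_{T\cup T'}\equiv_{BSS}D_T\oplus D_{T'}$.

\begin{lemma}
\label{lemma:step}
Let $K$ witness $A\leb D_T$, let $\xi$ be transcendental over $K$, and let $\phi_1,\ldots,\phi_k$ be queries over $K$ in one variable, defined at $\xi$. There is an open interval $I\ni\xi$ such that the equations $A(\phi_i(y))=A(\phi_i(\xi))$, for $i=1,\ldots,k$, hold
\begin{enumerate}[\upshape(a)]
\item for all $y\in I$ transcendental over $K$; and
\item for almost all $y\in C\cap I$, whenever $C$ is a class other than the $E_m$ with $m\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\phi_i(\xi)$ lies in a $(K;D_T)$-cell on which $A$ is constant. Substituting $\phi_i(y)$ into its definition gives finitely many conditions on $y$, all true at $\xi$. Since $\xi$ is transcendental, each sign condition concerns a rational function which is either identically zero or nonzero at $\xi$. So the sign conditions hold near $\xi$.

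A query to $D_T$ which is constant, or whose length is not $2$, always receives the same answer. Let $(\psi_1,\psi_2)$ be any other query. At each $y$ transcendental over $K$, including $\xi$, one of its coordinates is transcendental and the answer is negative. This proves (a). If $\psi_1$ is nonconstant, then it takes no integer value near $\xi$, and the answer is negative throughout a neighborhood of $\xi$. Otherwise $\psi_2$ is nonconstant, and Lemma \ref{lemma:blocks} gives (b).
\end{proof}

\begin{cor}
\label{cor:indep}
$D_{T'}\leb D_T$ if and only if $T'\subseteq T$.
\end{cor}
\begin{proof}
If $m\in T'-T$ and $D_{T'}\leb D_T$, then Lemma \ref{lemma:step}(b) fails for $A=D_{T'}$, the query $(m,y)$, and the class $E_m$. The converse is clear.
\end{proof}

Because the classes are nearly invariant under rational translations, it is enough to recognize $E_m$ within a single interval.

\begin{defn}
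A set $A$ \emph{detects $m$ over $K$} if there are an open interval $I$, queries $\phi_1,\ldots,\phi_k$ over $K$ defined on $I$, and $\alpha\in\{0,1\}^k$, such that the vector of answers $(A(\phi_i(y)))_{i\leq k}$ equals $\alpha$ for all $y\in I$ transcendental over $K$, and differs from $\alpha$ for almost all $y\in E_m\cap I$.
\end{defn}

\begin{lemma}
\label{lemma:detect}
If $A$ detects every $m\in T$ over one and the same field $K$, then $D_T\leb A$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lemma:cells}. Only points $(m,\xi)$ with $m\in T$ need attention. If $\xi$ is algebraic over $K$, then $\{(m,\xi)\}$ is a $K$-cell.

Otherwise take $I$, the $\phi_i$, and $\alpha$ for $m$, and choose $\gamma\in\Q$ with $\xi+\gamma\in I$. Let $J\ni\xi$ be a bounded interval with rational end points such that $J+\gamma\subseteq I$. For almost all $y\in E_m\cap J$ we have $y+\gamma\in E_m$, and the answers at $y+\gamma$ differ from $\alpha$. Since $\xi$ is irrational, we can shrink $J$ to exclude the exceptions. The points $(m,y)$ with $y\in J$ and with answers $\alpha$ at $y+\gamma$ now form a $(K;A)$-cell which contains $(m,\xi)$ and misses $D_T$.
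\end{proof}

\section{Application to Graphs}
\label{sec:graphs}

Let $\Gamma$ be a graph on $\omega$, that is, a set of two-element subsets of $\omega$. A \emph{cover} of $\Gamma$ is a set $T\subseteq\omega$ which meets every edge. We attach to $\Gamma$ two sets of rational points:
\begin{align*}
P_\Gamma&=\set{(m,m',e,f,g)}{m<m',\ \{m,m'\}\in\Gamma,\ e\in E_m,\ f\in E_{m'},\ g\in G_{m,m',e,f}},\\
S_\Gamma&=\set{(n,m,m',e,f,g)}{(m,m',e,f,g)\in P_\Gamma,\ n\in\N,\ n\geq\min(\den e,\den f)}.
\end{align*}
The oracle $S_\Gamma$ answers a question about $P_\Gamma$ as soon as it is given a bound on the denominator of either $e$ or $f$. The last coordinate $g$ prevents it from helping in any other way.

\begin{thm}
\label{thm:cover}
Let $A\leb D_\omega$. Then $P_\Gamma\leb A\oplus S_\Gamma$ if and only if $D_T\leb A$ for some cover $T$ of $\Gamma$.
\end{thm}
\begin{proof}
Suppose that $T$ is a cover and $D_T\leb A$. On input $(m,m',e,f,g)$, first check that $m<m'$ and that $\{m,m'\}$ is an edge. If $m\in T$, ask whether $(m,e)\in D_T$. If the answer is no, reject. If it is yes, find $\den e$ and ask whether $(\den e,m,m',e,f,g)\in S_\Gamma$. If $m\notin T$, then $m'\in T$, and we do the same with $f$.

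For the converse, let $K$ witness both $A\leb D_\omega$ and $P_\Gamma\leb A\oplus S_\Gamma$. Fix $\xi,\eta,\zeta$ algebraically independent over $K$, and put $L=K(\xi,\zeta)$. We will show that for every edge $m<m'$, the set $A$ detects $m$ or $m'$ over $L$. The vertices detected over $L$ then form a cover, and Lemma \ref{lemma:detect} finishes the proof.

Fix an edge $m<m'$. The point $(m,m',\xi,\eta,\zeta)$ lies in a $(K;A,S_\Gamma)$-cell which misses $P_\Gamma$. Substitute $m$ and $m'$ for the first two variables, and call the other three $x,y,z$. Choose a compact box $\Omega=I_1\times I_2\times I_3$, with $(\xi,\eta,\zeta)$ in its interior, on which all the queries are defined and all the polynomial conditions hold. This is possible because, by algebraic independence, any equations among those conditions are identities. Write $\alpha(x,y,z)$ for the vector of answers to the queries made to $A$, and put $\alpha_0=\alpha(\xi,\eta,\zeta)$. Let $N$ bound the first coordinates of all the queries to $S_\Gamma$ on $\Omega$.

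\medskip
\emph{Step 1: sorting the queries to $S_\Gamma$.}
We may ignore constant queries and those whose length is not $6$. Every other query is answered negatively at $(\xi,\eta,\zeta)$, since $S_\Gamma\subseteq\Q^6$.

Suppose that such a query has a constant last coordinate. The last coordinate of a point of $S_\Gamma$ determines its class, hence determines all the other coordinates except the first. So $S_\Gamma$ has only finitely many points with this last coordinate and with first coordinate at most $N$. After shrinking $\Omega$, the query is answered negatively throughout $\Omega$.

Each remaining query has a nonconstant last coordinate $\theta\in K(x,y,z)$. We say that $\theta$ has \emph{type $z$} if it depends on $z$, \emph{type $x$} if it depends on $x$ but not on $z$, and \emph{type $y$} otherwise.

\medskip
\emph{Step 2: admissible points.}
Call $f\in E_{m'}\cap I_2$ \emph{admissible} if
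\begin{itemize}
\item $\den f>N$;
\item for each $\theta$ of type $y$, the value $\theta(f)$ lies in no class other than $E_{m'}$; and
\item after the substitution $y=f$, each $\theta$ of type $x$ still depends on $x$, and each $\theta$ of type $z$ still depends on $z$.
\end{itemize}
Almost all $f\in E_{m'}\cap I_2$ are admissible. For the second condition this is Lemma \ref{lemma:blocks}. For the third, a nonzero partial derivative of $\theta$ can become identically zero for only finitely many values of $y$.

Given an admissible $f$, call $e\in E_m\cap I_1$ \emph{admissible for $f$} if
\begin{itemize}
\item $\den e>N$;
\item for each $\theta$ of type $x$, the value $\theta(e,f)$ lies in no class other than $E_m$; and
\item for each $\theta$ of type $z$, the function $\theta(e,f,z)$ is nonconstant.
\end{itemize}
For the same reasons, almost all $e\in E_m\cap I_1$ are admissible for $f$.

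\medskip
\emph{Step 3: if $f$ is admissible and $e$ is admissible for $f$, then $\alpha(e,f,\zeta)\neq\alpha_0$.}
Put $G=G_{m,m',e,f}$. Since $e$ and $f$ are rational, substituting them into our queries gives queries over $K$ in the variable $z$. By Lemmas \ref{lemma:step}(b) and \ref{lemma:blocks}, and the density of $G$, there is a $g\in G\cap I_3$ such that
\[
\alpha(e,f,g)=\alpha(e,f,\zeta),
\]
and such that for each $\theta$ of type $z$, the value $\theta(e,f,g)$ lies in no class other than $G$.

Suppose that one of the remaining queries to $S_\Gamma$ were answered positively at $(e,f,g)$. Its last coordinate $\theta$ would take a value in one of the classes $G_{\ast}$. By Step 2, $\theta$ cannot have type $x$ or type $y$. So it has type $z$, and its value lies in $G$. The value of the query therefore begins with $(n,m,m',e,f)$ for some $n\geq\min(\den e,\den f)>N$. This contradicts the choice of $N$.

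Thus all queries to $S_\Gamma$ receive the same answers at $(e,f,g)$ as at $(\xi,\eta,\zeta)$. But $(m,m',e,f,g)\in P_\Gamma$, so this point is outside our cell. Hence $\alpha(e,f,g)\neq\alpha_0$, as required.

\medskip
\emph{Step 4: the dichotomy.}
Suppose first that $\alpha(\xi,f,\zeta)\neq\alpha_0$ for every admissible $f$. By Lemma \ref{lemma:step}(a), applied over $L$, we have $\alpha(\xi,y,\zeta)=\alpha_0$ for all $y$ near $\eta$ which are transcendental over $L$. So $A$ detects $m'$ over $L$.

Otherwise $\alpha(\xi,f,\zeta)=\alpha_0$ for some admissible $f$. By Lemma \ref{lemma:step}(a), applied over $K(\zeta)$, we have $\alpha(x,f,\zeta)=\alpha_0$ for all $x$ near $\xi$ which are transcendental over $K(\zeta)$, and in particular for those transcendental over $L$. By Step 3, $\alpha(e,f,\zeta)\neq\alpha_0$ for almost all $e\in E_m\cap I_1$. So $A$ detects $m$ over $L$.
\end{proof}

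From now on we use boldface letters for degrees, and write $\leq$ for their order. Let $\dg r$, $\dg p_\Gamma$, $\dg s_\Gamma$, and $\dg v_m$ be the degrees of $D_\omega$, $P_\Gamma$, $S_\Gamma$, and $D_{\omega-\{m\}}$. All of these lie in both $\cR$ and $\cD$. By Corollary \ref{cor:indep}, the $\dg v_m$ are pairwise incomparable.

\begin{cor}
\label{cor:graph}
The following hold in both $\cR$ and $\cD$.
\begin{enumerate}[\upshape(a)]
\item If $\Delta$ is the complete graph on $\omega$, then the $\dg v_m$ are exactly the minimal elements of $\set{\dg x\leq\dg r}{\dg p_\Delta\leq\dg x\oplus\dg s_\Delta}$.
\item For any graph $\Gamma$ and any $m\neq m'$, the pair $\{m,m'\}$ is an edge of $\Gamma$ if and only if there is no $\dg x\leq\dg v_m,\dg v_{m'}$ with $\dg p_\Gamma\leq\dg x\oplus\dg s_\Gamma$.
\end{enumerate}
\end{cor}
\begin{proof}
The covers of $\Delta$ are $\omega$ and the sets $\omega-\{m\}$. By Theorem \ref{thm:cover}, the set in (a) consists of those $\dg x\leq\dg r$ which lie above some $\dg v_m$. This proves (a).

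If $\{m,m'\}$ is not an edge, then $T=\omega-\{m,m'\}$ is a cover, and the degree of $D_T$ serves as $\dg x$. Conversely, any such $\dg x$ lies above the degree of $D_T$ for some cover $T$. By Corollary \ref{cor:indep}, $T$ contains neither $m$ nor $m'$, so $\{m,m'\}$ is not an edge.
\end{proof}

\section{Application to Second-Order Arithmetic}
\label{sec:second}

Corollary \ref{cor:graph} lets us define a copy of arithmetic from parameters. It remains to quantify over its subsets, and then to remove the parameters. Both $\dg0$ and $\oplus$ are definable from $\leq$, so we use them freely.

Fix a degree $\dg t$, which we call the \emph{test degree}. Any tuple of degrees
\[
\vec{\dg p}=(\dg r,\dg p_0,\dg s_0,\ldots,\dg p_4,\dg s_4,\dg n),
\]
in which $\dg r$ is now arbitrary, determines the following objects.
\begin{itemize}
\item The set $\cV$ of minimal elements of $\set{\dg x\leq\dg r}{\dg p_0\leq\dg x\oplus\dg s_0}$.
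\item For $j=1,\ldots,4$, a relation on $\cV$: we put $\dg v\sim_j\dg w$ if $\dg v\neq\dg w$ and no $\dg x\leq\dg v,\dg w$ satisfies $\dg p_j\leq\dg x\oplus\dg s_j$.
\item For each degree $\dg u$, its \emph{support}
\[
\supp(\dg u)=\set{\dg v\in\cV}{(\exists\dg z\geq\dg v)\ [\,\dg t\not\leq\dg z\ \ \&\ \ \dg t\leq\dg u\oplus\dg z\,]}.
\]
\item The set $N=\supp(\dg n)$, with two ternary relations. We put $\dg a+\dg b=\dg c$ if some $\dg w\in\cV-N$ satisfies $\dg w\sim_1\dg a$, $\dg w\sim_2\dg b$, and $\dg w\sim_3\dg c$. We define $\dg a\cdot\dg b=\dg c$ in the same way, with $\sim_4$ in place of $\sim_3$.
\end{itemize}

If $\dg u\leq\dg v$, then clearly $\dg v\notin\supp(\dg u)$. Also,
\begin{equation}
\label{eq:supp}
\supp(\dg u\oplus\dg u')=\supp(\dg u)\cup\supp(\dg u').
\end{equation}
The inclusion from right to left is obvious. For the other, suppose that $\dg v$ lies in neither support, and that $\dg t\leq\dg u\oplus\dg u'\oplus\dg z$ with $\dg z\geq\dg v$. Then $\dg t\leq\dg u'\oplus\dg z$, and hence $\dg t\leq\dg z$.

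We say that $\dg u$ \emph{codes} the set $N\cap\supp(\dg u)$.

\begin{defn}
\label{defn:good}
The tuple $\vec{\dg p}$ is \emph{good for $\dg t$} if
\begin{enumerate}[(G1)]
\item $(N,+,\cdot)$ is the nonnegative part of a discretely ordered commutative ring;
\item every one-element subset of $N$ is coded; and
\item every coded set which is nonempty and bounded in $N$ has a greatest element.
\end{enumerate}
It is \emph{standard for $\dg t$} if $(N,+,\cdot)\cong(\N,+,\cdot)$ and every subset of $N$ is coded.
\end{defn}

Standard tuples are good. Goodness is a first-order property of $\dg t$ and $\vec{\dg p}$, whereas standardness is not obviously so. The next two lemmas are about $\cR$.

\begin{lemma}
\label{lemma:exist}
If $\dg0<\dg t\leq\deg(\Q)$, then some tuple is standard for $\dg t$.
\end{lemma}
\begin{proof}
Take $W\in\dg t$, and let $H$ be given by Proposition \ref{prop:gaps}. Carry out the constructions of Sections \ref{sec:rationals} and \ref{sec:graphs} with a sequence which satisfies $n_{j+1}\geq H(n_j!)$ as well as \eqref{eq:growth}.

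Identify $\omega$ with the disjoint union of $\N$ and $\N^2$. Let $\Gamma_0$ be the complete graph. Let $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ join each vertex $(a,b)\in\N^2$ to $a$, $b$, $a+b$, and $ab$, respectively. Put $\dg r=\deg(D_\omega)$, $\dg p_j=\dg p_{\Gamma_j}$, and $\dg s_j=\dg s_{\Gamma_j}$. By Corollary \ref{cor:graph}, $\cV=\set{\dg v_m}{m\in\omega}$, and $\sim_j$ is a copy of $\Gamma_j$.

We claim that for every $T\subseteq\omega$, the degree of $D_T$ has support $\set{\dg v_m}{m\in T}$. If $m\notin T$, then this degree lies below $\dg v_m$, so $\dg v_m$ is not in its support. If $m\in T$, put $Y=\Q-E_m$. Then
\[
D_{\omega-\{m\}}\leb Y\qquad\text{and}\qquad W\leb\Q\leb D_T\oplus Y.
\]
By \eqref{eq:thick}, $Y$ has no element with denominator in $(n,H(n)]$ when $n=n_{2k}!$ and $B_k\subseteq E_m$. There are infinitely many such $k$, so $W\nleb Y$. Thus $\dg z=\deg(Y)$ puts $\dg v_m$ in the support, and the claim is proved.

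Finally, let $\dg n$ be the degree of $D_T$, where $T$ is the copy of $\N$ among the vertices. The resulting tuple is standard for $\dg t$.
\end{proof}

\begin{lemma}
\label{lemma:standard}
If $\dg t$ contains a thin set, then every tuple which is good for $\dg t$ is standard for $\dg t$.
\end{lemma}
\begin{proof}
We first show that every countable set $X\subseteq N$ is coded. The empty set is coded by $\dg0$, so let $X=\{\dg w_0,\dg w_1,\ldots\}$, with repetitions allowed. By (G2), choose $\dg u_i$ coding $\{\dg w_i\}$. Apply Proposition \ref{prop:lock} to a thin set in $\dg t$ and to semidecidable sets in the $\dg u_i$, obtaining $\dg u\in\cR$.

Since $\dg u_i\leq\dg u$, we have $X\subseteq\supp(\dg u)$. Conversely, let $\dg v\in N\cap\supp(\dg u)$, as shown by $\dg z$. Proposition \ref{prop:lock} gives $\dg t\leq\dg u_0\oplus\cdots\oplus\dg u_n\oplus\dg z$ for some $n$. So $\dg v\in\supp(\dg u_0\oplus\cdots\oplus\dg u_n)$, and $\dg v\in X$ by \eqref{eq:supp}.

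In particular, the set of standard elements of $N$ is coded. It has no greatest element, so by (G3) it is unbounded. Any nonstandard element would bound it, so it is all of $N$. Hence $N\cong\N$, and all subsets of $N$ are countable and therefore coded.
\end{proof}

We do not need to define the thin degrees. It is enough that there is one below every nonzero degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be a sentence of second-order arithmetic. Form $\sigma[\dg t,\vec{\dg p}]$ by letting number variables range over $N$, letting set variables range over all degrees, and reading ``$\dg v\in\dg u$'' as $\dg v\in\supp(\dg u)$. If $\vec{\dg p}$ is standard for $\dg t$, then this formula holds exactly when $\sigma$ is true. Let $\sigma^*$ be the first-order sentence
\[
(\exists\dg a>\dg0)\ (\forall\dg t)\ \Big[\ \dg0<\dg t\leq\dg a\ \longrightarrow\ (\exists\vec{\dg p})\ \big(\vec{\dg p}\text{ is good for }\dg t\ \ \&\ \ \sigma[\dg t,\vec{\dg p}]\big)\Big].
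\]
If $\sigma$ is true, then $\sigma^*$ holds in $\cR$ with $\dg a=\deg(\Q)$, by Lemma \ref{lemma:exist} and the undecidability of $\Q$.

Conversely, suppose that $\sigma^*$ holds, with witness $\dg a$. By Proposition \ref{prop:thin}, some $\dg t\in\cR$ with $\dg0<\dg t\leq\dg a$ contains a thin set. The tuple which $\sigma^*$ provides for this $\dg t$ is standard, by Lemma \ref{lemma:standard}. So $\sigma$ is true. Thus second-order arithmetic is one-one reducible to the theory of $\cR$.

For the opposite reduction, represent reals by their Dedekind cuts, and a semidecidable set by a program together with its parameters. The assertion that a program, with a semidecidable oracle, halts on a given input with a given output is arithmetical in the cuts involved. So $\leb$ is definable in second-order arithmetic, and we obtain a one-one reduction in this direction as well. Myhill's isomorphism theorem completes the proof.
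\end{proof}

\begin{cor}
\label{cor:consequences}
The theory of $\cR$ is undecidable, and lies in no level of the analytical hierarchy. The structure $\cR$ is not elementarily equivalent to the c.e.\ Turing degrees. There is a first-order sentence which holds in $\cR$ if and only if every real is constructible, and which is therefore independent of $\mathbf{ZFC}$ if $\mathbf{ZFC}$ is consistent.
\end{cor}
\begin{proof}
The first statement holds for second-order arithmetic. The second follows because the theory of the c.e.\ degrees is reducible to first-order arithmetic. For the third, constructibility of all reals is expressed by a sentence $\sigma$ of second-order arithmetic, and the equivalence of $\sigma$ with $\sigma^*$ was proved in $\mathbf{ZFC}$.
\end{proof}

\section{A Simpler Situation: Finite Dimension}
\label{sec:third}

In $\cD$ the passwords are easier to use. An input from $\R^d$ cannot supply $d+1$ independent transcendentals, so every degree can serve as a test degree. Since our oracles no longer have to be semidecidable, we can also use continuum many passwords at once.

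\begin{prop}
\label{prop:lockfin}
Let $W\subseteq\R^d$, and suppose that $W\leb U_i\oplus V_i$ for all $i$ in an index set $I$ of cardinality at most $2^\omega$. There is a set $U\subseteq\R^{2d+2}$ such that $W\leb U\oplus V_i$ for all $i\in I$, and such that for every set $V$,
\[
W\leb U\oplus V\quad\Longrightarrow\quad W\leb U_{i_1}\oplus\cdots\oplus U_{i_n}\oplus V\ \text{ for some }i_1,\ldots,i_n\in I.
\]
\end{prop}
\begin{proof}
Let $K_i$ witness the $i$-th reduction. List the queries over $K_i$ in $d$ variables as $\phi_{i,0},\phi_{i,1},\ldots$, and put
\[
U_i'=\set{(j,x)\in\N\times\R^d}{\phi_{i,j}(x)\text{ is defined and lies in }U_i}.
\]
By Lemma \ref{lemma:cells}, $U_i'\leb U_i$ and $W\leb U_i'\oplus V_i$. Choose tuples $\tau_i\in\R^{d+1}$, all of whose coordinates together are algebraically independent over $\Q$, and put $U=\bigcup_i\{\tau_i\}\times U_i'$. Then $U_i'\leb U$, which gives the first assertion.

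Suppose that a machine with parameters generating $K$ decides $W$ from $U\oplus V$. We may assume that it rejects all inputs outside $\R^d$ without asking any questions. Since $K$ has finite transcendence degree, there is a finite $I_0\subseteq I$ such that for each $i\notin I_0$, the coordinates of $\tau_i$ are algebraically independent over $K$. On an input $x\in\R^d$, every value computed lies in $K(x)$, which has transcendence degree at most $d$ over $K$. So no question to the oracle begins with a $\tau_i$ for $i\notin I_0$. We may therefore replace $U$ by $\bigcup_{i\in I_0}\{\tau_i\}\times U_i'$, which is reducible to the join of the $U_i$ with $i\in I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
We read the definitions of Section \ref{sec:second} in $\cD$, and add one more first-order condition to the definition of goodness:
\begin{enumerate}
\item[(G4)] for every coded set $X$, there are $\dg y$ and $\dg y'$ with $\dg t\leq\dg y\oplus\dg y'$, such that $\dg y$ codes a subset of $X$ and $\dg y'$ codes a subset of $N-X$.
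\end{enumerate}

Good tuples exist. Use the parameters from the proof of Lemma \ref{lemma:exist}, for any sequence satisfying \eqref{eq:growth}, and take $\dg t=\dg r=\deg(D_\omega)$. The degree of $D_T$ again has support $\set{\dg v_m}{m\in T}$, because for $m\in T$ we may now take $\dg z=\dg v_m$. Condition (G4) is satisfied by the degrees of $D_T$ and $D_{\omega-T}$, where $X=\set{\dg v_m}{m\in T}$.

Next, let $\vec{\dg p}$ be good for an arbitrary $\dg t\in\cD$, and let $X\subseteq N$ be countable. For each $\dg w\in X$, choose $\dg u_{\dg w}$ coding $\{\dg w\}$, and a degree $\dg z_{\dg w}$ showing that $\dg w\in\supp(\dg u_{\dg w})$. Apply Proposition \ref{prop:lockfin} to the reductions $\dg t\leq\dg u_{\dg w}\oplus\dg z_{\dg w}$. The resulting degree has every $\dg w\in X$ in its support, and by \eqref{eq:supp} it has no other element of $N$ there. So $X$ is coded. As in Lemma \ref{lemma:standard}, it follows that $\vec{\dg p}$ is standard for $\dg t$. We identify $N$ with $\N$.

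It remains to quantify over families of subsets of $N$. For $X\subseteq N$, let $X^*$ be the set of numerical codes of the finite initial segments of the characteristic sequence of $X$. These sets are infinite, and any two of them have finite intersection. Say that a degree $\dg b$ \emph{accepts} $X$ if
\[
(\exists\dg y')\ [\,\supp(\dg y')\cap X^*=\emptyset\ \ \&\ \ \dg t\leq\dg b\oplus\dg y'\,].
\]
This is a first-order property of $\dg b$, a code for $X$, and the parameters. We claim that every $\cX\subseteq\mathcal P(N)$ is the family of sets accepted by some $\dg b$.

For each $X\in\cX$, choose $\dg y_X$ and $\dg y_X'$ by applying (G4) to $X^*$. Let $\dg b$ be obtained from Proposition \ref{prop:lockfin} for the reductions $\dg t\leq\dg y_X\oplus\dg y'_X$. Then $\dg b$ accepts every $X\in\cX$. Suppose that it also accepted some $X\notin\cX$, by means of $\dg y'$. Then
\[
\dg t\leq\dg y_{X_1}\oplus\cdots\oplus\dg y_{X_n}\oplus\dg y'
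\]
for some $X_1,\ldots,X_n\in\cX$. Choose $\dg v\in X^*-(X_1^*\cup\cdots\cup X_n^*)$. By \eqref{eq:supp}, $\dg v$ is not in the support of the right-hand side. But (G2) implies that $\dg t\not\leq\dg v$, so $\dg v$ is in the support of every degree above $\dg t$, as $\dg z=\dg v$ shows. This contradiction proves the claim.

Hence a sentence of third-order arithmetic is true if and only if its translation holds in $\cD$ for some $\dg t$ and some tuple good for $\dg t$. In the other direction, subsets of $\R^n$ are third-order objects, and $\leb$ is definable in third-order arithmetic. Myhill's theorem applies as before.
\end{proof}

\begin{cor}
There is a first-order sentence which holds in $\cD$ if and only if the Continuum Hypothesis is true.\qed
\end{cor}

Two natural problems remain. First, we have not determined the theory of the degrees of all subsets of $\R^\infty$. Corollary \ref{cor:graph} holds there with the same proof, but our proof of Proposition \ref{prop:thin} uses semidecidability. Second, our translations produce sentences with many quantifiers, and say nothing about the simplest ones. In particular, we do not know whether $\cR$ is dense, as the c.e.\ Turing degrees are.

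\end{document}
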